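# A Sharp Bhattacharyya Bound for Gaussian Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how hard it can be to tell two multivariate Gaussian distributions apart when their Bhattacharyya coefficient $\rho$ is given. In every dimension, and for all means and covariances, their total variation distance is at least $(2/\pi)\arccos\rho$. We find the best bound for every sample size and all the extremal pairs, which are essentially two-dimensional. We also find the best constants in the Devroye–Mehrabian–Reddad inequality, which compares total variation with the Frobenius distance between the parameters. The proofs combine a steepest descent representation of the Bayes error with perturbation arguments for linear combinations of Gamma random variables.

## 1 Introduction

Bhattacharyya (1943) proposed to measure the closeness of two densities by the coefficient $\rho=\int\sqrt{pq}$. It controls the total variation distance through the inequalities
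$$1-\rho\le \mathrm{TV}\le\sqrt{1-\rho^2}, \tag{1.1}$$
neither of which can be improved for general distributions (see Kailath, 1967; Le Cam and Yang, 2000). The first says that the Bayes error for two equally likely classes is at most $\rho/2$. This *Bhattacharyya bound* is a standard tool for Gaussian classes, where $\rho$ has a closed form and the error in general does not (Fukunaga, 1990). Nielsen (2014) studied variants based on other means of the two densities.

For Gaussian pairs the lower bound in (1.1) has the wrong order as $\rho\to1$. Barsov and Ul'yanov (1987) showed that, for nearby centered Gaussians, total variation is comparable to a Frobenius distance between the covariances. Devroye, Mehrabian and Reddad (2018) proved a global version with constants $1/100$ and $3/2$, which they did not try to optimize. Arbas, Ashtiani and Liaw (2023) allowed different means, and obtained constants $1/200$ and $1/\sqrt2$ when $\mathrm{TV}<1/600$. Bhattacharyya, Feng and Srivastava (2025) gave an algorithm that approximates the distance. For Gaussian location mixtures, Jung and Gao (2026) showed that total variation and Hellinger distance are comparable only up to a slowly vanishing loss in the exponent.

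These works leave open the best Gaussian form of the Bhattacharyya bound and the best constants in the Frobenius comparison. We settle both questions, and show that:

1. the Bayes error for two equally likely Gaussian classes is at most $(1/\pi)\arcsin\rho$, and this is attained for every $\rho$;
2. with $n$ observations the best bound is a tail probability of Student's distribution with $n$ degrees of freedom;
3. the hardest pair has equal means, one variance multiplied by some factor, and another divided by the same factor;
4. the best constants in the global Frobenius comparison are $0.1660\ldots$ and $1$, whether or not the means agree.

We write the Bayes error as an integral along a curve on which the cumulant generating function of the log-likelihood ratio is real. This curve is the *spine* of Kwaśnicki (2019), who built on Rogers (1983) and deformed contours onto it to study Wiener–Hopf factors. For equal covariances our representation reduces to the formula of Craig (1991) for the normal tail. We prove what we need about the curve directly. The main step is an inequality that holds at each of its points.

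The last result also uses a technique of Székely and Bakirov (2003) and Rinott, Scarsini and Yu (2012). They express the effect of perturbing the weights of a Gamma convolution through the density of the same convolution with extra exponential terms.

Section 2 fixes the notation and Section 3 states the results. Section 4 presents the tools, and Section 5 contains the proofs. Section 6 gives related inequalities, and Section 7 gives extensions and open problems.

## 2 The model

Let $P=N(\mu_1,\Sigma_1)$ and $Q=N(\mu_2,\Sigma_2)$ be nondegenerate Gaussian distributions on $\mathbb R^d$ with densities $p,q$. One of them is chosen by a fair coin, and $n$ independent observations are drawn from it. The least probability of guessing wrongly is $(1-\mathrm{TV}_n)/2$, where $\mathrm{TV}_n$ is the total variation distance between $P^{\otimes n}$ and $Q^{\otimes n}$. Write $\mathrm{TV}=\mathrm{TV}_1$ and $B=-\log\rho$.

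These quantities are affine invariant. We may therefore take $P=N(0,I)$ and $Q=N(m,\operatorname{diag}(1+\lambda_i))$, where the $\lambda_i>-1$ are the eigenvalues of $\Sigma_1^{-1}\Sigma_2-I$. Put
$$u_i=\tfrac12\log(1+\lambda_i),\qquad t_i=\tanh u_i=\frac{\lambda_i}{2+\lambda_i},\qquad \kappa_i=\frac{m_i^2}{4(2+\lambda_i)}.$$
A Gaussian integration gives $\int p^{(1-z)/2}q^{(1+z)/2}=e^{-\Lambda(z)}$ for $|\operatorname{Re}z|\le1$, where
$$\Lambda(z)=\sum_{i=1}^d\left[\frac12\log\cosh u_i+\frac12\log(1-zt_i)+\frac{zu_i}{2}+\kappa_i\frac{1-z^2}{1-zt_i}\right]. \tag{2.1}$$
The function $\Lambda$ is holomorphic in the open upper half-plane $\mathbb H$ and near $[-1,1]$.

The derivative of the first three terms in the bracket with respect to $u_i$ is
$$\frac{t_i}{2}\cdot\frac{1-z^2}{1-zt_i}. \tag{2.2}$$
Define a measure on $(-1,1)$ by $\nu(dt)=|t|\,dt/(2(1-t^2))$, and let $J_i$ be the interval between $0$ and $t_i$. Integrating (2.2), we get
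$$\Lambda(z)=\Lambda_\beta(z)=(1-z^2)\int\frac{\beta(dt)}{1-zt},\qquad \beta=\sum_{i=1}^d\big(\nu|_{J_i}+\kappa_i\delta_{t_i}\big). \tag{2.3}$$
The total mass of $\beta$ is
$$B=-\tfrac14\sum_i\log(1-t_i^2)+\sum_i\kappa_i. \tag{2.4}$$

We call $\beta$ *admissible* if it arises in this way from some $P\ne Q$. Its support is then an interval $[-b,a]\subset(-1,1)$ containing $0$, and $\beta\ge\nu|_{[-b,a]}$. If the support is $\{0\}$, then $\beta$ is an atom. In either case
$$\int\frac{\beta(dt)}{(t-t')^2}=\infty\qquad\text{for every }t'\in[-b,a]. \tag{2.5}$$

## 3 Main results

Let $T_n$ have Student's distribution with $n$ degrees of freedom.

**Theorem 3.1.** *For every $d$, every $n\ge1$ and all $P,Q$ as above,*
$$\mathrm{TV}_n\ \ge\ \mathbb P\Big(|T_n|\le\sqrt{n(\rho^{-2}-1)}\Big). \tag{3.1}$$
*In particular,*
$$\mathrm{TV}\ge\frac2\pi\arccos\rho\qquad\text{and}\qquad \mathrm{TV}_2\ge\sqrt{1-\rho^2}. \tag{3.2}$$
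*If $P\ne Q$, equality holds in (3.1) if and only if $\mu_1=\mu_2$ and the eigenvalues of $\Sigma_1^{-1}\Sigma_2$ are $\alpha,1/\alpha,1,\dots,1$ for some $\alpha>1$.*

The extremal pair has $\rho=2\sqrt\alpha/(1+\alpha)$. Hence (3.1) is attained for every $\rho\in(0,1)$ in every dimension $d\ge2$.

For the second result, put
$$\delta=\big\|\Sigma_1^{-1/2}\Sigma_2\Sigma_1^{-1/2}-I\big\|_F=\Big(\sum_i\lambda_i^2\Big)^{1/2},\qquad 
\Delta=\max\big\{\delta,\ \|\Sigma_1^{-1/2}(\mu_1-\mu_2)\|\big\}.$$
With $\Phi$ the standard normal distribution function, let
$$c=\mathrm{TV}\big(N(0,1),N(0,2)\big)=2\Phi\big(\sqrt{2\log2}\big)-2\Phi\big(\sqrt{\log2}\big)=0.16606\ldots$$

**Theorem 3.2.** *For all $P,Q$ as above,*
$$c\min\{1,\Delta\}\le \mathrm{TV}\le\min\{1,\Delta\}.$$
*Both constants are best possible, even for $d=1$ and equal means.*

## 4 An integral representation and two tools

For $z\in\mathbb H$ define the angle
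$$\theta(z)=\operatorname{Im}\operatorname{artanh}z=\frac12\arg\frac{1+z}{1-z}\in(0,\pi/2).$$
Let $w_0=\max_{[-1,1]}\Lambda$ be the Chernoff information. Note that $w_0\ge\Lambda(0)=B$.

**Proposition 4.1.** *Let $P\ne Q$. There is a continuous curve $z:(w_0,\infty)\to\mathbb H$ with $\Lambda(z(w))=w$ such that, for every $n\ge1$,*
$$1-\mathrm{TV}_n=\frac2\pi\int_{w_0}^\infty ne^{-nw}\,\theta(z(w))\,dw. \tag{4.1}$$

The curve does not depend on $n$. Theorem 3.1 will follow by bounding the angle at each of its points.

**Theorem 4.2.** *Let $\beta$ be admissible with mass $B$. Suppose that $z\in\mathbb H$ and that $\Lambda_\beta(z)=w$ is real. Then $w>B$ and*
$$\theta(z)\le\theta_*(w,B):=\arccos\sqrt{\frac{e^{2B}-1}{e^{2w}-1}}.$$
*Equality holds if and only if $\beta=\nu|_{[-a,a]}$ for some $a$.*

Theorem 3.2 needs a perturbation identity. Suppose that $m=0$, and let $\ell=\frac12\log(q/p)$. By (2.1), under the density $\sqrt{pq}/\rho$ we have
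$$\ell\overset{d}{=}\sum_i\big(t_iG_i-u_i/2\big),$$
where the $G_i$ are independent $\mathrm{Gamma}(1/2,1)$ variables. Let $E$ be an independent standard exponential variable. For $t\neq0$, let $\psi(t)$ be the density of $\ell+tE$ at $0$.

**Lemma 4.3.** *If $m=0$ and $t_i\ne0$, then $\partial\,\mathrm{TV}/\partial u_i=\rho\,t_i\,\psi(t_i)$.*

## 5 Proofs of the main results

We begin with two lemmas on the points where $\Lambda$ is real, and use them to prove Proposition 4.1. Two comparison lemmas then give Theorems 4.2 and 3.1. The proof of Theorem 3.2 comes last.

Throughout, $W_z(t)=|1-zt|^{-2}$.

**Lemma 5.1.** *Let $\beta$ be admissible, $z\in\mathbb H$ and $w\in\mathbb R$. Then $\Lambda_\beta(z)=w$ if and only if*
$$\int W_z\,d\beta=\frac{w(1+|z|^2)}{|1-z^2|^2}\qquad\text{and}\qquad\int tW_z\,d\beta=\frac{2w\operatorname{Re}z}{|1-z^2|^2}. \tag{5.1}$$
*In that case $\Lambda_\beta'(z)\ne0$.*

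*Proof.* Let $\sigma=\frac w2(\delta_1+\delta_{-1})-\beta$, a real signed measure. Then
$$\frac{w-\Lambda_\beta(z)}{1-z^2}=\int\frac{\sigma(dt)}{1-zt}=\int(1-\bar zt)W_z\,d\sigma .$$
Since $z$ is not real, this vanishes exactly when $\int W_z\,d\sigma=\int tW_z\,d\sigma=0$. These two equations are (5.1).

Suppose that also $\Lambda_\beta'(z)=0$. Then $\sigma$ annihilates $f(t)/(1-zt)^2$ for every complex affine $f$, and by conjugation it annihilates $f(t)/(1-\bar zt)^2$. The two denominators are coprime, so $\sigma$ annihilates $g(t)W_z(t)^2$ for every polynomial $g$ of degree at most $3$. Taking $g=1-t^2$ gives $\int(1-t^2)W_z^2\,d\beta=0$, which is impossible. ∎

**Lemma 5.2.** *Let $\beta_j\to\beta$ weakly, where all these measures are admissible and the endpoints of the supports converge to those of $\operatorname{supp}\beta$. Let $z_j\in\mathbb H$, and suppose that $w_j=\Lambda_{\beta_j}(z_j)$ is real. Then:*

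*(a) $z_j$ cannot converge to a real $x$ with $|x|\ge1$;*

*(b) if $z_j\to\infty$, then $w_j\to\infty$.*

*Proof.* (a) Suppose that $z_j\to x$, and let $\pi_j$ be the probability measure proportional to $W_{z_j}\beta_j$. By (5.1), its mean tends to $2x/(1+x^2)$.

If $1/x\notin\operatorname{supp}\beta$, then $xt<1$ on that support. The limiting mean multiplied by $x$ is then less than $1$. This contradicts $2x^2/(1+x^2)\ge1$.

If $1/x\in\operatorname{supp}\beta$, then $|x|>1$, and $\int W_{z_j}d\beta_j\to\infty$ by (2.5) and Fatou's lemma. Outside any neighborhood of $1/x$ the functions $W_{z_j}$ are eventually uniformly bounded, so $\pi_j\to\delta_{1/x}$. But $1/x\ne2x/(1+x^2)$.

(b) By (5.1), $w_j=(1+o(1))\int|t-1/z_j|^{-2}\beta_j(dt)$. Apply Fatou's lemma and (2.5) with $t'=0$. ∎

**Proof of Proposition 4.1.** We have $\min(p,q)=\sqrt{pq}\,e^{-|\ell|}$ and $e^{-|\ell|}=\pi^{-1}\int e^{iy\ell}(1+y^2)^{-1}dy$. Applying these identities to the product densities gives
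$$1-\mathrm{TV}_n=\frac1\pi\int_{-\infty}^\infty\frac{e^{-n\Lambda(iy)}}{1+y^2}\,dy=\frac2\pi\operatorname{Im}\int_0^{i\infty}\frac{e^{-n\Lambda(z)}}{1-z^2}\,dz. \tag{5.2}$$

*The curve.* On $[-1,1]$ we have $\Lambda''<0$ and $\Lambda(\pm1)=0$, so the maximum is attained at an interior point $z_0$. For $w$ slightly above $w_0$, the equation $\Lambda(z)=w$ has a root $z(w)\in\mathbb H$ that tends to $z_0$ as $w\downarrow w_0$. By Lemma 5.1, this root can be continued as long as it stays in a compact subset of $\mathbb H$.

As $w$ increases, the root cannot accumulate on $(-1,1)$, because $\Lambda\le w_0$ there. By Lemma 5.2, it cannot accumulate elsewhere on the real line, and it cannot accumulate at $\infty$ for finite $w$. So $z(w)$ is defined for all $w>w_0$, and $z(w)\to\infty$ as $w\to\infty$.

*Closing the contour.* Let $R=|z(w)|$ be large. By (2.1), for $z=x+iy\in\mathbb H$ with $|z|=R$,
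$$\operatorname{Re}\Lambda(z)=c_1(R^2-2x^2)+c_2x+c_3\log R+O(1),$$
where the $c_j$ are real constants and $c_1=\sum_{i:\,t_i=0}\kappa_i\ge0$. The main term is concave in $x$. Moreover $\operatorname{Re}\Lambda\ge0$ at both $z(w)$ and $iR$. Hence $\operatorname{Re}\Lambda$ is bounded below, uniformly in $R$, on the circular arc joining these two points. The integral of $e^{-n\Lambda}/(1-z^2)$ over that arc is therefore $O(1/R)$.

We may thus replace the path in (5.2) by the real segment from $0$ to $z_0$, followed by the curve. The segment contributes nothing to the imaginary part. Therefore
$$1-\mathrm{TV}_n=\frac2\pi\int_{w_0}^\infty e^{-nw}\,d\theta(z(w)).$$
The angle is bounded and tends to $0$ as $w\downarrow w_0$, so integration by parts gives (4.1). ∎

The next lemma removes the difference of the means, and all but two eigenvalues, while keeping the point $z$ fixed.

**Lemma 5.3.** *Let $\beta$ be admissible with support $[-b,a]$, and assume that $\beta\ne\nu|_{[-b,a]}$. Suppose that $z\in\mathbb H$ and that $\Lambda_\beta(z)=w$ is real. Then there is a measure $\beta'=\nu|_{[-b',a']}$, with strictly larger mass than $\beta$, such that $\Lambda_{\beta'}(z)=w$.*

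*Proof.* Let $\gamma=\beta-\nu|_{[-b,a]}\ge0$ and $M=\int W_z\,d\gamma>0$. The measure $W_z\nu$ has infinite mass near each of $\pm1$. So for each $r\in[0,1]$ there are unique $a'\ge a$ and $b'\ge b$ such that $W_z\nu$ gives mass $rM$ to $[a,a']$ and mass $(1-r)M$ to $[-b',-b]$. Let $\gamma'$ be the restriction of $\nu$ to these two intervals.

The integral $\int tW_z\,d\gamma'$ is continuous in $r$. It exceeds $aM$ at $r=1$ and is less than $-bM$ at $r=0$. We may therefore choose $r$ so that it equals $\int tW_z\,d\gamma$. Then $\beta'=\beta-\gamma+\gamma'$ satisfies (5.1), and so $\Lambda_{\beta'}(z)=w$.

The function $1/W_z(t)-|z|^2(t-a)(t+b)$ is affine in $t$. Hence
$$\gamma'(\mathbb R)-\gamma(\mathbb R)=|z|^2\int(t-a)(t+b)\,W_z\,d(\gamma'-\gamma).$$
This is positive, because $(t-a)(t+b)$ is positive $\gamma'$-almost everywhere and nonpositive on the support of $\gamma$. ∎

**Lemma 5.4.** *Theorem 4.2 holds when $\beta=\nu|_{[-b,a]}$.*

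*Proof.* Write $a=\tanh u$ and $b=\tanh v$. The reflection $t\mapsto-t$, $z\mapsto-\bar z$ preserves $\theta$, so we may assume that $u\ge v\ge0$. We have $e^{2B}=\cosh u\cosh v$ and
$$2\Lambda(z)=2B+\log(1-az)+\log(1+bz)+(u-v)z .$$

If $u=v$, the equation $\Lambda(z)=w$ gives $\cosh^2u-z^2\sinh^2u=e^{2w}$. Thus $z=iy$ with $y>0$ and
$$1+y^2=\frac{e^{2w}-1}{e^{2B}-1}.$$
It follows that $w>B$ and $\theta(z)=\arctan y=\theta_*(w,B)$.

If $u>v$, increase $v$ and decrease $u$ until they meet, keeping $B$ fixed, so that $du/dv=-b/a$. We follow the root $z$ of $\Lambda(z)=w$, which is simple by Lemma 5.1. Put $D=(1-az)(1+bz)$. Using (2.2) for the first identity, we find
$$\frac{\partial\Lambda}{\partial v}=-\frac{b(a+b)\,z(1-z^2)}{2D},\qquad \Lambda'(z)=\frac{A_0-A_1z-A_2z^2}{2D},$$
where the first derivative is taken along this path, and
$$A_0=(u-a)-(v-b),\qquad A_1=(u-v)(a-b)+2ab,\qquad A_2=(u-v)ab .$$
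Implicit differentiation gives
$$\frac{d}{dv}\operatorname{artanh}z=\frac{b(a+b)}{A_0/z-A_1-A_2z}.$$
While $u>v$ we have $A_0>0$ and $A_2\ge0$, so the denominator has negative imaginary part. Hence $\theta(z)$ is strictly increasing in $v$.

In particular the root cannot approach $(-1,1)$, where the angle vanishes. By Lemma 5.2 it cannot approach any other boundary point of $\mathbb H$, including $\infty$. It therefore continues up to the symmetric case, where the angle is $\theta_*(w,B)$. The initial angle was strictly smaller. ∎

**Proof of Theorem 4.2.** If $\beta=\nu|_{[-b,a]}$, apply Lemma 5.4. Otherwise take the measure $\beta'$ of Lemma 5.3, with mass $B'>B$. Lemma 5.4 gives $w>B'$ and $\theta(z)\le\theta_*(w,B')<\theta_*(w,B)$. ∎

**Proof of Theorem 3.1.** Assume that $P\ne Q$. Proposition 4.1 and Theorem 4.2 give
$$1-\mathrm{TV}_n\le\frac2\pi\int_B^\infty ne^{-nw}\,\theta_*(w,B)\,dw. \tag{5.3}$$
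The inequality is strict unless $\beta=\nu|_{[-a,a]}$. In that case $w_0=B$ and equality holds. By (2.3), these measures correspond exactly to the pairs listed in the theorem.

To evaluate the right side of (5.3), take the centered pair with covariances $\operatorname{diag}(e^u,e^{-u})$ and $\operatorname{diag}(e^{-u},e^u)$, where $\cosh u=1/\rho$. The likelihood ratio test compares the sums of squares of the two coordinates. Each of its error probabilities equals $\mathbb P(1-2V>\tanh u)$, where $V\sim\mathrm{Beta}(n/2,n/2)$.

Both $(1-2V)^2$ and $T_n^2/(n+T_n^2)$ have the $\mathrm{Beta}(1/2,n/2)$ distribution, and $\tanh^2u=1-\rho^2$. This proves (3.1). The cases $n=1,2$ are (3.2). ∎

**Proof of Lemma 4.3.** Differentiating (5.2) with the help of (2.2) gives
$$\frac{\partial\,\mathrm{TV}}{\partial u_i}=\frac{t_i}{2\pi}\int_{-\infty}^\infty\frac{e^{-\Lambda(iy)}}{1-iyt_i}\,dy.$$
The integrand is $O(|y|^{-3/2})$, locally uniformly in the parameters, which justifies the differentiation. It equals $\rho$ times the characteristic function of $\ell+t_iE$. The result follows by Fourier inversion. ∎

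The following proposition is the main part of Theorem 3.2. We use Theorem 3.1 to show that a counterexample must have one dominant eigenvalue, and then exclude it by a perturbation.

**Proposition 5.5.** *If $m=0$ and $\delta\le1$, then $\mathrm{TV}\ge c\delta$.*

*Proof.* First let $\tau(\delta)=\mathrm{TV}(N(0,1),N(0,1+\delta))$. Direct differentiation gives
$$\tau'(\delta)=\frac{x\,\Phi'(x)}{1+\delta},\qquad x^2=\frac{\log(1+\delta)}{\delta}<1.$$
This is decreasing in $\delta$, so $\tau(\delta)\ge\delta\tau(1)=c\delta$ for $\delta\le1$.

Suppose that the proposition fails. By continuity it fails for some $\delta<1$. For this $\delta$ and the same dimension, choose $\lambda$ to minimize $\mathrm{TV}$ on the sphere $\sum\lambda_i^2=\delta^2$. Then $\mathrm{TV}<c\delta$. Order the coordinates so that $a=t_1$ is the largest $t_i$, and put
$$T=\sum_{j\ge2}t_j^2,\qquad Y=\frac{u_1}{2}-\sum_{j\ge2}\Big(t_jG_j-\frac{u_j}{2}\Big),\qquad X=\frac{a(1+a)}{2(1-a)^2},\qquad \eta=\frac{2a^2}{(1-a)^2}.$$
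Write $\bar y=\mathbb EY$, and note that $\operatorname{Var}Y=T/2$.

**Claim 5.6.** *We have*
$$0.268<a\le\tfrac13,\qquad T<0.056,\qquad \tfrac a2\le\bar y\le0.55a,\qquad \bar y(X-\bar y)>\tfrac T2.$$

*Proof.* Since $\pi c/2<0.261$, (3.2) gives $\rho>\cos(0.261\delta)$. The function $-x^{-2}\log\cos x$ is increasing, and $-4\log\cos0.261<0.138$. So by (2.4),
$$-\sum_i\log(1-t_i^2)<0.138\,\delta^2. \tag{5.4}$$
Since $\lambda_i=2t_i/(1-t_i)$, this says that $\sum_ih(t_i)<0$, where
$$h(t)=t^2k(t),\qquad k(t)=\frac{-\log(1-t^2)}{t^2}-\frac{0.552}{(1-t)^2},$$
and $k$ is defined at $0$ by continuity.

For $t\le0$ we have $k(t)\ge0.448$. On $[0,1/3]$ the function $k$ is decreasing, because the derivative of its first term is at most $3/4$ and that of the subtracted term exceeds $1$. Evaluation gives
$$k(0.252)>0.046,\qquad k(0.268)>0,\qquad -h(0.281)<0.0021,\qquad -h(0.302)<0.0078. \tag{5.5}$$
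Hence $a>0.268$. Also $a\le1/3$, since $\lambda_1\le1$. By (5.4),
$$T<0.138+\log(1-a^2)<0.0635. \tag{5.6}$$
Thus $|t_j|<0.252$ for $j\ge2$, and so $h(t_j)\ge0$ and
$$0.046\,T\le\sum_{j\ge2}h(t_j)<-h(a). \tag{5.7}$$
Note that $-h$ is increasing on $[a,1/3]$.

Let $T_*(a)=a^3(3-a)/(2(1-a)^2)$, which is increasing in $a$.

- If $a\le0.281$, then (5.5) and (5.7) give $T<0.046$, while $T_*(a)>T_*(0.268)>0.049$.
- If $a\ge0.281$, then (5.6) gives $T<0.056$, while $T_*(a)\ge T_*(0.281)>0.058$.

In both cases $T<T_*(a)$.

Next, $\bar y=a/2+\frac12\sum_{i\ge1}(u_i-t_i)$, and
$$\sum_{j\ge2}|u_j-t_j|\le\frac{T^{3/2}}{3(1-T)}<0.006<\frac{a^3}{3}\le u_1-a\le\frac a{24}.$$
Therefore $a/2\le\bar y\le0.55a$. Since $X>1.18a$, we have $\bar y<X/2$, and so
$$\bar y(X-\bar y)\ge\frac a2\Big(X-\frac a2\Big)=\frac{T_*(a)}2>\frac T2.$$
This proves the claim. ∎

Since $\tau(\delta)\ge c\delta$, there is some $j\ge2$ with $s:=t_j\ne0$. Let $\omega(t)=(1-t)^2/(1+t)$, a decreasing function. We have $\partial\delta^2/\partial u_i=8t_i/\omega(t_i)$. Hence Lemma 4.3 and minimality imply
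$$\omega(s)\psi(s)=\omega(a)\psi(a). \tag{5.8}$$
We shall show that the left side is strictly larger.

Define
$$K=\frac{a\omega(s)-s\omega(a)}{\omega(s)-\omega(a)},$$
so that $K>a$ and
$$\frac{\omega(s)}{1-iys}-\frac{\omega(a)}{1-iya}=\big(\omega(s)-\omega(a)\big)\frac{1-iyK}{(1-iya)(1-iys)}.$$
Multiply by the characteristic function of $\ell$ and invert at $0$. This gives
$$\omega(s)\psi(s)-\omega(a)\psi(a)=\big(\omega(s)-\omega(a)\big)\,\mathbb E\big[(g+Kg')(Y-sE)\big], \tag{5.9}$$
where $g(x)\propto x^{1/2}e^{-x/a}1_{\{x>0\}}$ is the density of $a$ times a $\mathrm{Gamma}(3/2,1)$ variable.

For $x>0$, the function $g+Kg'$ is a positive multiple of $x^{-1/2}e^{-x/a}(\tilde x-x)$, where
$$\tilde x=\frac{aK}{2(K-a)}=X-\frac{\eta s}{1+s}>0.$$
Since $x^{-1/2}e^{-x/a}$ is decreasing, $g+Kg'$ is at least a positive multiple of $(\tilde x-x)1_{\{x>0\}}$. It therefore suffices to prove that $\mathbb E\,F(Y)>0$, where
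$$F(y)=\mathbb E\big[(\tilde x-y+sE)\,1_{\{y-sE>0\}}\big].$$

**Case 1:** $s>0$. Here $F(y)=0$ for $y\le0$. Since $\eta\le1/2$, we have $\tilde x\ge X-s/2$. So for $y>0$,
$$F(y)=(\tilde x+s)(1-e^{-y/s})-y\ge yf(y),\qquad f(y)=\Big(X+\frac s2\Big)\frac{1-e^{-y/s}}{y}-1.$$
The function $f$ is convex and strictly decreasing. The inequality $f(X)\ge0$ is equivalent to $e^v\ge1+2v$ with $v=X/s$. It holds because $X>0.317$ and $s<0.237$, so that $v>4/3$.

Using the tangent to $f$ at $X$, we get $F(y)\ge|f'(X)|\,y(X-y)$ for all real $y$. By Claim 5.6,
$$\mathbb E[Y(X-Y)]=\bar y(X-\bar y)-T/2>0 .$$

**Case 2:** $s=-\varsigma<0$. We first check that
$$(2-\eta)\bar y+(1-\eta)\varsigma\le X\qquad\text{and}\qquad(2-\eta)\varsigma\le X. \tag{5.10}$$
By (5.7),
$$\varsigma^2\Big(1-\frac{0.552}{(1+\varsigma)^2}\Big)\le h(s)<-h(a).$$
The left side increases in $\varsigma$. It exceeds $0.0025$ at $\varsigma=0.07$ and exceeds $0.008$ at $\varsigma=0.12$. With (5.5), this gives the bounds on $\varsigma$ in the first two rows below. The bound in the third row follows from (5.6). The bounds on $\eta$ and $X/a$ hold because both increase in $a$.

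| range of $a$ | $\varsigma<$ | $\eta\ge$ | $X/a\ge$ | $0.55(2-\eta)+(1-\eta)\varsigma/a\le$ |
|---|---|---|---|---|
| $(0.268,\,0.281]$ | $0.07$ | $0.268$ | $1.183$ | $1.15$ |
| $[0.281,\,0.302]$ | $0.12$ | $0.305$ | $1.238$ | $1.23$ |
| $[0.302,\,1/3]$ | $0.206$ | $0.374$ | $1.336$ | $1.33$ |

In every row we also have $(2-\eta)\varsigma/a<1.12$. Since $\bar y\le0.55a$, this proves (5.10).

Put $r=X-(1-\eta)\varsigma$. Then $\varsigma\le r\le\tilde x-\varsigma$. Integrating over $E$ gives $F(y)\ge r-y$ for $y\ge0$ and $F(y)\ge re^{y/\varsigma}$ for $y<0$. It follows that
$$F(y)\ge\frac{(y+\varsigma)(r-y)}{r+\varsigma}\qquad\text{for all real }y .$$
Indeed, for $y\ge0$ the difference is at least $(r-y)^2/(r+\varsigma)$. For $y\le-\varsigma$ the right side is nonpositive. In between, use $e^{y/\varsigma}\ge1+y/\varsigma$ and $r\ge\varsigma$.

Finally,
$$\mathbb E[(Y+\varsigma)(r-Y)]=\Big[\bar y(X-\bar y)-\frac T2\Big]+\varsigma\big[X-(2-\eta)\bar y-(1-\eta)\varsigma\big],$$
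which is positive by Claim 5.6 and (5.10).

In both cases (5.9) is positive, which contradicts (5.8). ∎

**Proof of Theorem 3.2.** *Lower bound.* By Lemma 4.3, when $m=0$ the distance is nondecreasing in each $|u_i|$. Together with Proposition 5.5, this gives $\mathrm{TV}\ge c\min\{1,\delta\}$ for equal means.

Let $q_0$ be the centered version of $q$. The function $(x,m)\mapsto\min\{p(x),q_0(x-m)\}$ is log-concave. Marginals of log-concave functions are log-concave (Prékopa, 1973), so $1-\mathrm{TV}$ is log-concave in $m$. It is also even in $m$, and so it is largest at $m=0$. Thus $\mathrm{TV}\ge c\min\{1,\delta\}$ for all means.

Put $D=\min\{1,\Delta\}$. It remains to treat the case $\delta<D$. Then $\|m\|\ge D$ and all $\lambda_i<1$, so $B\ge D^2/12$ by (2.4). By (3.2),
$$\mathrm{TV}\ge\frac2\pi\sqrt{2(1-\rho)}\ge\frac2\pi\sqrt{2(1-e^{-1/12})}\;D>\frac D4>cD .$$

*Upper bound.* Let $\Delta<1$. Since $|t_i|\le|\lambda_i|$ and $4\kappa_i\le m_i^2$, (2.4) gives
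$$\rho^4\ge(1-\delta^2)e^{-\|m\|^2}\ge(1-\Delta^2)^2.$$
Hence $\mathrm{TV}\le\Delta$ by (1.1).

*Sharpness.* Take $P=N(0,1)$. The choice $Q=N(0,2)$ attains the lower bound. For $Q=N(0,\varepsilon)$, both $\mathrm{TV}$ and $\Delta$ tend to $1$ as $\varepsilon\downarrow0$. ∎

## 6 Related inequalities

The representation (4.1) also gives a bound in the other direction. Recall that two Gaussians with the same covariance have $\mathrm{TV}=\operatorname{erf}\sqrt B$.

**Proposition 6.1.** *For all $P,Q$ as above, $\mathrm{TV}\le\operatorname{erf}\sqrt B+(1-2/\pi)B$.*

*Proof.* Assume that $P\ne Q$. Concavity of $\Lambda$ on $[-1,1]$ gives $w_0\le2B$. Let $w>2B$ and $z=z(w)$.

By (5.1), the probability measure proportional to $W_z\beta$ has mean $\bar t=2\operatorname{Re}z/(1+|z|^2)$, and $1-z\bar t=(1-z^2)/(1+|z|^2)$. Jensen's inequality for the convex function $1/W_z$ gives
$$B\ge|1-z\bar t|^2\int W_z\,d\beta=\frac{w}{1+|z|^2}.$$
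In particular $|z|>1$. Since $\cot2\theta(z)=(1-|z|^2)/(2\operatorname{Im}z)$, it follows that
$$\theta(z)\ge\arctan|z|\ge\arccos\sqrt{B/w}.$$
Inserting this in (4.1) and exchanging the order of integration yields
$$1-\mathrm{TV}\ge\frac2\pi\int_0^{\pi/2}\exp\Big(-\max\Big\{2B,\frac{B}{\cos^2\phi}\Big\}\Big)\,d\phi .$$

Craig's formula states that $\frac2\pi\int_0^{\pi/2}e^{-B/\cos^2\phi}d\phi=1-\operatorname{erf}\sqrt B$. The two integrals differ by at most
$$\frac2\pi\int_0^{\pi/4}\Big(2B-\frac B{\cos^2\phi}\Big)d\phi=\Big(1-\frac2\pi\Big)B. \qquad∎$$

Let $H=\sqrt{1-\rho}$ be the Hellinger distance.

**Corollary 6.2.** *Uniformly over all Gaussian pairs in all dimensions,*
$$\frac{2\sqrt2}{\pi}\,H\le\mathrm{TV}\le\frac2{\sqrt\pi}\,H+O(H^2),$$
*and both constants are best possible.*

*Proof.* For the lower bound, use (3.2) and $\arccos\rho\ge\sqrt2\,H$. For the upper bound, use Proposition 6.1 and $B=H^2+O(H^4)$ as $H\to0$. As $H\to0$, the lower constant is approached by the extremal pairs of Theorem 3.1, and the upper one by pairs with equal covariances. ∎

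The two constants are about $0.900$ and $1.128$. So for nearby Gaussians the Hellinger distance approximates total variation to within $13\%$.

## 7 Comments and extensions

Since the bound does not involve the dimension, (3.1) extends to Gaussian measures on a separable Hilbert space. Project onto the first $d$ coordinates. If the two projections have different supports, then they are mutually singular and the bound is trivial. Otherwise Theorem 3.1 applies on their common support. By martingale convergence, both $\mathrm{TV}_n$ and $\rho$ converge to their infinite-dimensional values as $d\to\infty$.

The two theorems have different extremal pairs. For a given $\rho$, the hardest pair changes two variances in opposite directions. For $\delta=1$, the hardest pair changes a single variance. The second conclusion fails for small $\delta$. A single variance then gives $\mathrm{TV}\sim0.242\,\delta$, whereas the pair in Theorem 3.1 gives $\mathrm{TV}\sim\delta/(\pi\sqrt2)\approx0.225\,\delta$. We have not determined the minimum of $\mathrm{TV}$ for each intermediate value of $\delta$.

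Two further problems remain open. One is the exact maximum of $\mathrm{TV}$ for a given $\rho$, which Proposition 6.1 identifies only to first order as $\rho\to1$. The other is the best bound on the Bayes error when the prior probabilities are unequal.
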